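\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Gc}{{\mathcal G}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Gr\"obner Basis Criterion for Determinantal Facet Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ene, Herzog, Hibi and Mohammadi stated that the maximal minors indexed by the facets of a pure simplicial complex form a Gr\"obner basis if and only if the complex is closed. The ``only if'' part is known to be false. We give a short elementary proof that a small change in the definition of closedness makes the equivalence true for all pure complexes. The original statement follows in every case in which it holds.
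\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and integers $2\leq m\leq n$, and let $K[X]$ be the polynomial ring in the entries of a generic $m\times n$-matrix $X=(x_{kc})$. We list the elements of an $m$-subset $F$ of $[n]=\{1,\ldots,n\}$ as $f_1<\cdots<f_m$, and likewise for other letters. Let $\mu_F$ be the maximal minor of $X$ on the columns $F$. A monomial order is {\em diagonal} if the initial monomial of each $\mu_F$ is
\[
u_F=x_{1f_1}x_{2f_2}\cdots x_{mf_m}.
\]
The lexicographic order with $x_{11}>\cdots>x_{1n}>x_{21}>\cdots>x_{mn}$ is an example. For such orders the set of all maximal minors is a Gr\"obner basis, by Sturmfels \cite{St} and Caniglia et al.\ \cite{CGG}. For $m=2$, the subsets which are again Gr\"obner bases were determined by Herzog et al.\ \cite{HHHKR}.

For general $m$, let $\Delta$ be a pure simplicial complex of dimension $m-1$ on $[n]$, and put
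\[
\Gc=\{\mu_F : F \text{ is a facet of } \Delta\}.
\]
The ideal $J_\Delta$ generated by $\Gc$ is the {\em determinantal facet ideal} of Ene, Herzog, Hibi and Mohammadi \cite{EHHM}. We say that $F$ and $G$ {\em share a position} if $f_i=g_i$ for some $i$. A set of at least $m$ vertices is {\em complete} if all its $m$-subsets are facets, and a {\em clique} is a maximal complete set. The complex is {\em closed} (for the given labeling) if $F\cup G$ is complete whenever the facets $F$ and $G$ share a position. The main theorem of that paper \cite[Theorem 1.1]{EHHM} asserts that $\Gc$ is a Gr\"obner basis for the lexicographic order if and only if $\Delta$ is closed.

This assertion cannot be proved as it stands: {\em its ``only if'' part is false for $m\geq 3$}. The error was pointed out by Benedetti, Seccia and Varbaro \cite[Remark 85]{BSV}; see Example~\ref{counter}. They obtained a correct characterization when any $m$ consecutive vertices form a facet. Almousa and VandeBogert \cite{AV} found a sufficient condition, called lcm-closedness, and asked whether it is necessary. Khosh-Ahang Ghasr \cite{Kh} gave a sufficient condition and a strictly weaker necessary one. To our knowledge, no condition on $\Delta$ has been shown to be both necessary and sufficient in general.

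We call $\Delta$ {\em internally closed} if, whenever two facets $F$ and $G$ share a position,
\[
F\cup\{v\} \text{ is complete for every } v\in G\setminus F \text{ with } f_1<v<f_m.
\]
In Section~1 we prove that $\Gc$ is a Gr\"obner basis exactly when $\Delta$ is internally closed (Theorem~\ref{main}). We rely only on Buchberger's criterion and on the fact that a graded ideal has the same Hilbert function as its initial ideals. In particular, the theorem on the set of all maximal minors is not used, and comes out as a special case.

The simplification lies in the proof of necessity. The idea of reading off a new facet from an initial monomial is taken from \cite{HHHKR} and \cite{EHHM}. In \cite{EHHM} the order is fixed, suitable elements of $J_\Delta$ are built from products of minors and a determinantal identity, and a double induction follows. Here the order is adapted to the pair of facets. An ordinary $S$-polynomial then gives one exchange rule (Lemma~\ref{exchange}), and the rest is combinatorics. For sufficiency we change one column at a time and use the classical linear relations among maximal minors. This is Buchberger's chain argument, which is also the route taken, with explicit expansions, in \cite{Kh}.

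In Section~2 we return to closed complexes. Corollary~\ref{closed} gives the ``if'' part of \cite[Theorem 1.1]{EHHM} in full, and the ``only if'' part when $m=2$ or when no facet lies in two cliques. The latter is the hypothesis under which the theorem is quoted in \cite[Example 2.13]{AV}, and we show that it cannot be weakened. Finally, Corollary~\ref{lcmclosed} answers the question of Almousa and VandeBogert for maximal minors and diagonal orders.

\section{Sets of maximal minors which are Gr\"obner bases}

This section is devoted to the following result.

\begin{Theorem}
\label{main}
Let $<$ be a diagonal order. Then $\Gc$ is a Gr\"obner basis of $J_\Delta$ with respect to $<$ if and only if $\Delta$ is internally closed.
\end{Theorem}

We need some notation. We write $F+v$ and $F-v$ for adding and removing a vertex, and set
\[
u_{FG}=\lcm(u_F,u_G),\qquad S(F,G)=\frac{u_{FG}}{u_F}\mu_F-\frac{u_{FG}}{u_G}\mu_G.
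\]
Let $d(F,G)$ be the number of $k$ with $f_k\neq g_k$. Thus $F$ and $G$ share a position if and only if $d(F,G)<m$. A {\em mixture} of $F$ and $G$ is a facet $E$ of $\Delta$ with $e_k\in\{f_k,g_k\}$ for all $k$; it is {\em proper} if $E\neq F,G$. For any mixture, $u_E$ divides $u_{FG}$ and $d(F,E)+d(E,G)=d(F,G)$.

If $0<d(F,G)<m$, then some shared position $i$ is next to a position $j$ which is not shared. The vertices $f_j$ and $g_j$ lie on the same side of $f_i$. So, after interchanging $F$ and $G$ if necessary,
\begin{equation}
\label{star}
|i-j|=1,\qquad f_i=g_i,\qquad g_j \text{ lies strictly between } f_i \text{ and } f_j.
\end{equation}
In this situation $g_j\notin F$ and $f_1<g_j<f_m$, and the set $F-f_j+g_j$ differs from $F$ only in position $j$.

For $T=\{t_0<\cdots<t_m\}$ we put $T_k=T-t_k$. The vertex of $T_k$ in position $\ell$ is $t_{\ell-1}$ if $\ell\leq k$, and $t_\ell$ if $\ell>k$.

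\begin{Lemma}
\label{exchange}
Suppose that $\Gc$ is a Gr\"obner basis with respect to $<$, and let $F,G$ be facets satisfying \eqref{star}. Then there is a facet $H$ with
\[
h_i=g_j,\qquad h_j=f_j,\qquad h_k\in\{f_k,g_k\}\ \text{ for } k\neq i,j.
\]
\end{Lemma}

\begin{proof}
Choose positive integers $\alpha_1<\cdots<\alpha_m$ such that $|\alpha_i-\alpha_j|=1$ and all other consecutive differences equal $n$. Give $x_{kc}$ the weight $\alpha_kc$. If $c_1,\ldots,c_m$ is a rearrangement of $f_1,\ldots,f_m$, then the weight of $x_{1c_1}\cdots x_{mc_m}$ falls short of that of $u_F$ by
\[
\sum_{k=1}^m\alpha_k(f_k-c_k)=\sum_{k=1}^{m-1}(\alpha_{k+1}-\alpha_k)\sum_{\ell=1}^k(c_\ell-f_\ell).
\]
Each inner sum is nonnegative, and is zero only if $\{c_1,\ldots,c_k\}=\{f_1,\ldots,f_k\}$. Hence the loss of weight is $|f_i-f_j|<n$ for the transposition of $f_i$ and $f_j$, and at least $n$ for every other nontrivial rearrangement. The same computation applies to every maximal minor.

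A monomial order $\prec$ refining the weight is therefore diagonal, and so $\ini_\prec(J_\Delta)$ contains $\ini_<(J_\Delta)=(u_H : H \text{ a facet})$. The two ideals have the same Hilbert function, hence they are equal.

In $S(F,G)$ the two diagonal terms cancel. Since $|g_i-g_j|<|f_i-f_j|$, the unique heaviest remaining term comes from transposing $g_i$ and $g_j$ in $\mu_G$. Thus
\[
\ini_\prec S(F,G)=x_{ig_j}\,x_{jg_i}\,x_{jf_j}\prod_{k\neq i,j}\lcm(x_{kf_k},x_{kg_k}),
\]
and this monomial is divisible by $u_H$ for some facet $H$. As both $G$ and $H$ are listed increasingly, $(h_i,h_j)\neq(g_j,g_i)$. So $H$ has the required form.
\end{proof}

The next statement is the initial case of the induction in \cite{EHHM}. We derive it from the exchange rule.

\begin{Lemma}
\label{second}
Suppose that $\Gc$ is a Gr\"obner basis with respect to $<$. Let $F$ be a facet, and let $v\notin F$ satisfy $f_1<v<f_m$. If $F+v$ contains a facet other than $F$, then $F+v$ is complete.
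\end{Lemma}

\begin{proof}
Write $F+v=T=\{t_0<\cdots<t_m\}$ and $A=\{k : T_k \text{ is a facet}\}$. Let $p<q$ be in $A$. If $p>0$, apply Lemma~\ref{exchange} to $(T_p,T_q)$ with $(i,j)=(p,p+1)$. The resulting facet lies in $T$ and begins with $t_0,\ldots,t_{p-2},t_p$, so $p-1\in A$. Symmetrically, if $q<m$, then $(T_q,T_p)$ with $(i,j)=(q+1,q)$ gives $q+1\in A$. By iteration, $A$ contains $0,\ldots,p$ and $q,\ldots,m$.

Since $|A|\geq 2$, it follows that $0,m\in A$. Moreover $F=T_r$ with $0<r<m$. The pairs $0<r$ and $r<m$ now give $A=\{0,\ldots,m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\Gc$ is a Gr\"obner basis. We prove the following for $d=0,\ldots,m-1$:
\begin{itemize}
\item[$(P_d)$] if $F,G$ are facets with $d(F,G)\leq d$, and $v\in G\setminus F$ satisfies $f_1<v<f_m$, then $F+v$ is complete.
\end{itemize}
Statement $(P_0)$ is vacuous. Let $1\leq d<m$ and assume $(P_{d-1})$.

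We claim that any two facets $F,G$ with $2\leq d(F,G)\leq d$ have a proper mixture. We may assume \eqref{star}. Let $H$ be given by Lemma~\ref{exchange}. Each of $G$ and $H$ differs from $F$ in exactly one of the positions $i,j$. So either $d(F,H)<d(F,G)$, or $h_k=g_k$ for all $k\neq i,j$.

In the first case, $(P_{d-1})$ applied to $F$, $H$ and $g_j\in H$ shows that $F+g_j$ is complete. Then $F-f_j+g_j$ is a proper mixture. In the second case, $T=G\cup H$ has $m+1$ elements, among which $f_i,g_j,f_j$ are consecutive, and $G=T-f_j$, $H=T-f_i$. Since $m>d\geq2$, one of $f_i,f_j$ is neither the least nor the greatest element of $T$. So $T$ is complete by Lemma~\ref{second}, and $G-g_j+f_j$ is a proper mixture. This proves the claim.

Now let $F,G,v$ be as in $(P_d)$. Among the mixtures $E\neq F$ of $F$ and $G$, which include $G$, choose one with $d(F,E)$ minimal. The claim, applied to $F$ and $E$, forces $d(F,E)=1$. If $v\in E$, then $E$ is a second facet in $F+v$. If $v\notin E$, then $e_1<v<e_m$, because $f_1,g_1\leq v\leq f_m,g_m$. In that case $E+v$ is complete by $(P_{d-1})$ applied to $E$ and $G$, and so $(E\cap F)+v$ is a second facet in $F+v$. Either way, $F+v$ is complete by Lemma~\ref{second}. This finishes the induction, and $(P_{m-1})$ says that $\Delta$ is internally closed.

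\medskip
Conversely, suppose that $\Delta$ is internally closed. Call a pair of facets $F,G$ {\em good} if $S(F,G)$ is a $K$-linear combination of products $w\mu_H$, where $H$ is a facet and $w$ is a monomial with $wu_H<u_{FG}$. Buchberger's criterion, in the form \cite[Chapter 2, \S9, Theorem 6]{CLO}, states that $\Gc$ is a Gr\"obner basis if all pairs are good. A pair with $d(F,G)=m$ is good, since then
\[
S(F,G)=(u_G-\mu_G)\mu_F-(u_F-\mu_F)\mu_G.
\]
For the other pairs we use induction on $d(F,G)$, the case $F=G$ being trivial.

Let $0<d(F,G)<m$ and assume \eqref{star}. Then $T=F+g_j=\{t_0<\cdots<t_m\}$ is complete, so $E=F-f_j+g_j$ is a mixture of $F$ and $G$. We have
\[
S(F,G)=\frac{u_{FG}}{u_{FE}}S(F,E)+\frac{u_{FG}}{u_{EG}}S(E,G),
\]
and the pair $E,G$ is good by induction. It remains to treat the pair $\{F,E\}=\{T_{j-1},T_j\}$. Take the columns $T$ of $X$, repeat row $j$, and expand the determinant along the new row. This gives
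\[
\sum_{k=0}^m(-1)^kx_{jt_k}\mu_{T_k}=0.
\]
The summands with $k=j-1,j$ add up to $\pm S(F,E)$. For any other $k$, let $t_\ell$ be the vertex of $T_k$ in position $j$, so that $\ell\in\{j-1,j\}$. Then $x_{jt_k}u_{T_k}/x_{jt_\ell}$ is a monomial of $\mu_{T_\ell}$. It is not the diagonal one, as it contains $x_{jt_k}$. Hence $x_{jt_k}u_{T_k}<x_{jt_\ell}u_{T_\ell}=u_{FE}$. Since every $T_k$ is a facet, the pair $F,E$ is good.
\end{proof}

\section{Closed and lcm-closed complexes}

In this section Gr\"obner bases are taken with respect to a diagonal order. We first determine how much of \cite[Theorem 1.1]{EHHM} is true.

\begin{Corollary}
\label{closed}
Let $\Delta$ be a pure simplicial complex of dimension $m-1$.
\begin{itemize}
\item[(a)] If $\Delta$ is closed, then $\Gc$ is a Gr\"obner basis.
\item[(b)] Suppose that $m=2$, or that no facet lies in two cliques. If $\Gc$ is a Gr\"obner basis, then $\Delta$ is closed.
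\item[(c)] If $m\geq3$ and some facet lies in two cliques, then $\Delta$ is not closed for any labeling.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) A closed complex is internally closed, since $F+v\subset F\cup G$.

(b) Let $F\neq G$ be facets which share a position, and assume \eqref{star}. By Theorem~\ref{main}, $E=F-f_j+g_j$ is a facet and $F\cup E$ is complete. Also $d(E,G)=d(F,G)-1$. If $m=2$, then $E=G$ and we are done. Otherwise $E\cup G$ is complete by induction on $d(F,G)$, and so the unique clique containing $E$ contains both $F$ and $G$.

(c) The hypothesis does not involve the labeling, so we assume that $\Delta$ is closed and derive a contradiction. There are a clique $T$, a facet $F\subset T$ and a vertex $v\notin T$ such that $F+v$ is complete. Let $G=R+y$, where $R$ is an $(m-1)$-subset of $F$ and $y\in T\setminus F$. We show that $G+v$ is complete.

Write $\{v,y\}=\{p<q\}$, and note that $F+p$ and $F+q$ are complete. If some vertex of $R$ is not between $p$ and $q$, then the facets $R+p$ and $R+q$ share a position, and their union $G+v$ is complete. Otherwise $p<f_2\leq f_{m-1}<q$. Then the facets $F-f_1+p$ and $F-f_m+q$ share position $2$, so their union, which contains $G+v$, is complete.

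Repeating such exchanges, we find that $G+v$ is complete for every $m$-subset $G$ of $T$. Thus $T+v$ is complete, contrary to the maximality of $T$.
\end{proof}

\begin{Example}
\label{counter}
Let $m\geq 3$ and $n=m+2$, and take as facets the $m$-subsets of $[n]$ which do not contain both $1$ and $n$. For $m=3$ this is the complex of \cite[Example 2.11]{AV}. A vertex $v$ with $f_1<v<f_m$ is neither $1$ nor $n$. Hence $\Delta$ is internally closed, and $\Gc$ is a Gr\"obner basis. However, the facets $\{1,3,\ldots,m+1\}$ and $\{2,\ldots,m,m+2\}$ share position $2$, and their union $[n]$ is not complete. So $\Delta$ is not closed. By Corollary~\ref{closed}(c) no relabeling makes it closed, because the facet $\{2,\ldots,m+1\}$ lies in two cliques.
\end{Example}

For maximal minors and diagonal orders, the condition of Almousa and VandeBogert reads as follows: $J_\Delta$ is {\em lcm-closed} if, for all cliques $T,T'$, any two facets $F\subset T$ and $G\subset T'$ which share a position, and neither of which lies in $T\cap T'$, have a mixture contained in $T\cap T'$. They prove that $\Gc$ is then a Gr\"obner basis, and ask about the converse \cite[Theorem 2.15 and Question 2.18]{AV}.

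\begin{Corollary}
\label{lcmclosed}
If $\Gc$ is a Gr\"obner basis, then $J_\Delta$ is lcm-closed.
\end{Corollary}

\begin{proof}
Let $F\subset T$ and $G\subset T'$ be as above, with $f_i=g_i$. Put $e_k=\max(f_k,g_k)$ for $k\leq i$ and $e_k=\min(f_k,g_k)$ for $k\geq i$. This sequence is strictly increasing, so by symmetry it suffices to show that every $e_k$ lies in $T$.

Suppose that $v=e_k\notin T$. Then $v\in G\setminus F$ and $f_1<v<f_m$, so $F+v$ is complete by Theorem~\ref{main}. Let $\mathcal C$ be the family of $m$-subsets $C$ of $T$ with $c_1<v<c_m$. Any two members of $\mathcal C$ are connected within $\mathcal C$ by exchanges of one vertex: in both, replace the extreme vertices by $\min T$ and $\max T$, and then exchange the remaining ones. If $C,C'\in\mathcal C$ differ by one exchange and $C+v$ is complete, then $C'+v$ contains the facet $(C\cap C')+v$, and is complete by Lemma~\ref{second}. Thus $C+v$ is complete for all $C\in\mathcal C$. Every $(m-1)$-subset of $T$ lies in a member of $\mathcal C$. So $T+v$ is complete, a contradiction.
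\end{proof}

\end{document}
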